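\documentclass[prl,twocolumn,english]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Universal relations at every frequency for the rf spectrum of a two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contact $C$ of a two-dimensional Fermi gas is known to determine the clock shift and the asymptotic tail of the radio-frequency (rf) transition rate. We prove that it also constrains the rate at every frequency. Let $\lambda$ be the logarithm of the ratio of the final-state and initial-state dimer binding energies. The rate at detuning $\omega$, integrated over $1/\lambda$, is exactly $\Omega^2C/4m\omega^2$, for either sign of $\omega$ and at any density, temperature and interaction strength. For a state out of equilibrium and a weak off-resonant pulse of any shape, the same integral measures the instantaneous contact. At fixed $\lambda$, we obtain two-sided bounds on a finite-frequency clock shift and an upper bound on the weight of any spectral line. The method also gives a sum rule for polaron spectra in two and three dimensions, and a bound on the quasiparticle residue.
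\end{abstract}


\maketitle

Much of what is known about pairing in ultracold Fermi gases comes from radio-frequency (rf) spectroscopy. A mixture of atoms in hyperfine states $|1\rangle$ and $|2\rangle$ is exposed to a weak field that converts $|2\rangle$ into an empty state $|3\rangle$. The transfer rate $\Gamma(\omega)$ is recorded as a function of the detuning $\omega$ from the single-atom resonance. The line shape reflects both the correlations in the initial state and the interaction of the transferred atom with the rest of the gas. At strong coupling neither can be treated perturbatively, which makes exact constraints on $\Gamma(\omega)$ valuable.

The best known constraints involve Tan's contact $C$, the coefficient of the $1/k^4$ tail of the momentum distribution~\cite{Tan,WernerCastin}. In three dimensions (3D), $C$ fixes the first moment of $\Gamma(\omega)$, called the clock shift~\cite{Punk,Baym}, and the high-frequency tail~\cite{Schneider,BKP}. Langmack, Barth, Zwerger, and Braaten~\cite{Langmack} derived the corresponding relations in two dimensions (2D) from the operator product expansion (OPE). We set $\hbar=1$ and denote the binding energies of the (12)-dimer and the (13)-dimer by $E_d=1/ma_{2D}^2$ and $E_d'=1/ma_{2D}'^{\,2}$. We label the rate by
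\begin{equation}
\lambda=\ln(E_d'/E_d)
\end{equation}
and normalize the rf coupling $\Omega$ by $\int d\omega\,\Gamma_\lambda=\pi\Omega^2N_2$. Their results then read
\begin{align}
\langle\omega\rangle&=-\frac{\lambda\,C}{4\pi mN_2},
\label{clock}\\
\Gamma_\lambda(\omega)&\longrightarrow
\frac{\Omega^2C}{4m\omega^2}\,
\frac{\lambda^2}{\ln^2(\omega/E_d')+\pi^2}.
\label{tail}
\end{align}
The first concerns an integral over the whole spectrum. The second requires $\omega$ to be much larger than $E_d$, the temperature and the Fermi energies.

Later work has identified higher-order short-distance parameters~\cite{WernerCastin,Emmons,WernerLeyronas} and has extended the rf tail to spin-polarized gases in a dimensional crossover~\cite{Maki}. The weight of a deeply bound dimer line has been related to $C$ and used for fast measurements of the contact~\cite{Xie}, and the shape of this line has been studied theoretically~\cite{PengYu}. These results again concern large momenta or large detunings. For a single impurity in thermal equilibrium, detailed balance relates the injection and ejection spectra at all frequencies~\cite{Liu}, but it determines neither of them. We know of no relation that expresses the response at a finite frequency in terms of $C$ alone.

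In this Letter we derive such a relation, Eq.~\eqref{area} below. It removes the restriction to large $\omega$ in Eq.~\eqref{tail}, at the price of an integral over the final-state coupling. The reason for it is that the response is analytic in $\lambda$ as well as in $\omega$. The mathematical mechanism, called spectral averaging, is well known in perturbation theory and in the theory of localization~\cite{Birman,SimonWolff}, including operator-valued versions~\cite{Gesztesy,CombesHislop}. What is new here is its use for the scattering length of a many-body system and the universal relations that follow. Since the contact operator is unbounded, we prove the version that we need.

We consider $N_1$ and $N_2$ atoms, with both numbers finite but arbitrary. The zero-range Hamiltonian in 2D was constructed in Refs.~\cite{DFT,GH}, from which we take the following facts. Let $T$ be the total kinetic energy and $s>0$ an auxiliary energy. Let $\tau_p$ restrict a wave function to the configurations in which the two atoms of the pair $p$ coincide. A state of finite energy has a unique decomposition
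\begin{equation}
\psi=\phi+\sum_p(T+s)^{-1}\tau_p^\dagger\,\xi_p ,
\label{decomp}
\end{equation}
where $\phi$ has finite kinetic energy and the sum runs over the interacting pairs. Its energy is given by
\begin{align}
\langle\psi|H+s|\psi\rangle={}&\langle\phi|T+s|\phi\rangle
+\sum_{p\ne q}\langle\xi_p|\Theta_{pq}|\xi_q\rangle
\nonumber\\
&+\frac{m}{4\pi}\sum_p\langle\xi_p|\ln\frac{T_p+s}{E_p}|\xi_p\rangle .
\label{form}
\end{align}
Here $E_p$ is the dimer binding energy of the pair $p$, and $T_p$ is $T$ without the relative motion of that pair. The operators $\Theta_{pq}$ are bounded and independent of the $E_p$. For all positive $E_p$, this quadratic form is closed and bounded below, and its domain $\mathcal D$ does not depend on them. We may add any spin-independent, locally bounded trapping potential $U\ge0$. At large relative momentum $k$ of the pair $p$, the wave function behaves as $m\xi_p/k^2$, so this pair contributes $m^2\|\xi_p\|^2$ to the contact.

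We write $H$ for the initial Hamiltonian and $H_\lambda$ for the Hamiltonian with one atom transferred to $|3\rangle$. The latter may contain a 2--3 interaction of any fixed strength. Only two properties of $H_\lambda$ are needed. The first is read off from Eq.~\eqref{form}:
\begin{equation}
H_\lambda=H_0-\lambda\,Q^\dagger Q ,
\label{P1}
\end{equation}
with $H_\lambda$ bounded below for every real $\lambda$. The vector $Q\psi$ collects the amplitudes $\sqrt{m/4\pi}\,\xi_p$ of the 1--3 pairs, so $4\pi m\|Q\psi\|^2$ is the 1--3 contact of $\psi$. We denote the closure of the range of $Q$ by $\mathcal K$.

The second property is the spin symmetry at $\lambda=0$~\cite{Baym}. Let $A=\int d^2R\,\psi_3^\dagger\psi_2$ be the rf operator and $\Psi$ a normalized initial state. The vector $u=A\Psi$ is $\sqrt{N_2}$ times the same wave function, with one atom relabeled as $|3\rangle$. At $\lambda=0$ the 1--2 and 1--3 interactions are equal, and antisymmetry makes the amplitudes $\xi_p$ of the 2--3 pairs vanish. Therefore
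\begin{equation}
e^{-iH_0t}A=Ae^{-iHt},\qquad
\|Qu\|^2=\frac{C}{4\pi m}\equiv c ,
\label{P2}
\end{equation}
and $\|u\|^2=N_2$.

We now continue $\lambda$ into the complex plane. Since $H_\lambda$ is bounded below for arbitrarily large $\lambda$, for each $\epsilon>0$ there is a constant $K$ with $Q^\dagger Q\le\epsilon H_0+K$. Equation~\eqref{P1} therefore defines an analytic family of closed forms for all complex $\lambda$~\cite{Kato}. Fix $z$ with ${\rm Im}\,z>0$. If ${\rm Im}\,\lambda\ge0$, all expectation values of $H_\lambda$ lie in the closed lower half-plane. The resolvent $R=(H_\lambda-z)^{-1}$ then exists, is analytic in $\lambda$, and obeys $\|R\|\le1/{\rm Im}\,z$. It extends to a bounded map from the dual space $\mathcal D^*$, which contains the singular sources $Q^\dagger\zeta$, into $\mathcal D$. For $\zeta\in\mathcal K$ we can thus define
\begin{equation}
F(z,\lambda)=\langle\zeta|Q\,R\,Q^\dagger|\zeta\rangle .
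\label{F}
\end{equation}
The vector $\psi=RQ^\dagger\zeta$ satisfies $\langle\psi|H_\lambda-z|\psi\rangle=F^*$, so
\begin{equation}
{\rm Im}\,F={\rm Im}\,z\,\|\psi\|^2+{\rm Im}\,\lambda\,\|Q\psi\|^2\ge0 .
\end{equation}
Combining this with $|F|\le\|\zeta\|\,\|Q\psi\|$ gives
\begin{equation}
\|QRQ^\dagger\|\le1/{\rm Im}\,\lambda .
\label{normbound}
\end{equation}

To find the behavior at large $\lambda$, first take $\zeta=Qv$ with $v$ in the operator domain of $H_0$. Inserting $\lambda Q^\dagger Q=(H_0-z)-(H_\lambda-z)$ on both sides of $R$, we get
\begin{align}
\lambda^2F={}&\langle v|(H_0-z)R(H_0-z)|v\rangle
\nonumber\\
&-\langle v|H_0-z|v\rangle-\lambda\|\zeta\|^2 .
\label{identity}
\end{align}
The first two terms are bounded uniformly for ${\rm Im}\,\lambda\ge0$. Hence
\begin{equation}
\lim_{y\to+\infty}(-iy)\,F(z,iy)=\|\zeta\|^2 .
\label{mass}
\end{equation}
The operator domain is dense in $\mathcal D$ in the energy norm, so these $\zeta$ are dense in $\mathcal K$. The uniform bound~\eqref{normbound} then extends Eq.~\eqref{mass} to all $\zeta\in\mathcal K$.

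We next use the Herglotz theorem~\cite{Teschl}. Suppose a function of $\lambda$ is analytic in the upper half-plane, has nonnegative imaginary part, and is bounded by a multiple of $1/{\rm Im}\,\lambda$. Then it equals $\int\nu(d\lambda')/(\lambda'-\lambda)$ for a positive measure $\nu$, whose total mass is the limit in Eq.~\eqref{mass}. Our $F$ is continuous up to the real axis, so $\nu$ has the density ${\rm Im}\,F/\pi$. We obtain
\begin{subequations}
\begin{align}
&F(z,\lambda)=\int_{-\infty}^{+\infty}\frac{d\lambda'}{\pi}\,
\frac{{\rm Im}\,F(z,\lambda')}{\lambda'-\lambda-i0},
\label{KK}\\
&\int_{-\infty}^{+\infty}d\lambda\;{\rm Im}\,F(z,\lambda)=\pi\|\zeta\|^2 .
\label{ImF}
\end{align}
\end{subequations}

For real $\lambda$, the spectral theorem gives $F=\int d\omega\,\sigma_\lambda(\omega)/(\omega-z)$ with the positive measure $\sigma_\lambda(\omega)=\langle\zeta|Q\,\delta(\omega-H_\lambda)\,Q^\dagger|\zeta\rangle$. By positivity, the integrals over $\lambda$ and $\omega$ in Eq.~\eqref{ImF} can be interchanged. That equation then says that $\int d\lambda\,\sigma_\lambda$, folded with any normalized Lorentzian, equals $\|\zeta\|^2$. A measure is determined by these Poisson integrals, and so
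\begin{equation}
\int_{-\infty}^{+\infty}d\lambda\;Q\,\delta(\omega-H_\lambda)\,Q^\dagger=1
\quad\text{on }\mathcal K .
\label{master}
\end{equation}
The off-diagonal matrix elements follow from the diagonal ones by polarization. Here and below, an equation between spectral densities is an equality of measures in $\omega$. It holds after folding with any resolution function, however narrow, and so it also applies to the discrete spectrum of a trapped gas.

Several universal relations follow from Eq.~\eqref{master}. Let $\Psi$ be an eigenstate of $H$, and measure energies from its eigenvalue. The rate is
\begin{equation}
\Gamma_\lambda(\omega)=\pi\Omega^2\langle u|\delta(\omega-H_\lambda)|u\rangle .
\end{equation}
Equations~\eqref{P1} and \eqref{P2} give $H_0u=0$ and
\begin{equation}
H_\lambda u=-\lambda\,Q^\dagger\zeta,\qquad \zeta=Qu,\qquad\|\zeta\|^2=c .
\label{source}
\end{equation}
Projecting onto $u$ recovers the clock shift~\eqref{clock}. Taking the spectral density of both sides gives $\omega^2\Gamma_\lambda=\pi\Omega^2\lambda^2\sigma_\lambda$. Equation~\eqref{master} then yields our main result: for all $\omega\ne0$,
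\begin{equation}
\int_{-\infty}^{+\infty}\frac{d\lambda}{\lambda^2}\;\Gamma_\lambda(\omega)
=\frac{\Omega^2\,C}{4m\,\omega^2}.
\label{area}
\end{equation}
Both sides are linear in the density matrix, so the relation holds for any mixture of eigenstates, and in particular at any temperature. It contains no correction terms and does not involve the 2--3 interaction. It applies on the main peak, inside a pairing gap, and at negative detuning. The running coupling constant of Ref.~\cite{Langmack} at the scale $1/a_{2D}'$ is $g=-4\pi/\lambda$. Thus the area under a plot of $\Gamma$ against $g$ at fixed $\omega$ is $\pi\Omega^2C/m\omega^2$. Since the integrand is nonnegative, an incomplete scan still gives a lower bound on $C$.

The frequency need not be held fixed during the scan. For $\kappa\ge0$, replace $Q\psi$ by the pair $(Q\psi,\sqrt\kappa\,\psi)$. This turns $H_\lambda$ into $H_\lambda-\kappa\lambda$ and $c$ into $c+\kappa N_2$, and the proof is otherwise unchanged. Therefore
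\begin{equation}
\int_{-\infty}^{+\infty}\frac{d\lambda}{\lambda^2}\;\Gamma_\lambda(\omega+\kappa\lambda)
=\frac{\Omega^2}{\omega^2}\left(\frac{C}{4m}+\pi\kappa N_2\right).
\label{tilted}
\end{equation}
The right side is what one would get from the single sharp line $\pi\Omega^2N_2\,\delta(\omega-\langle\omega\rangle)$. Along every such scan, the many-body spectrum has the same integral as a line located at the clock shift.

To compare with the OPE, set $v=u$ in Eq.~\eqref{identity}. This gives the exact response function
\begin{equation}
\int\frac{d\omega}{\pi\Omega^2}\frac{\Gamma_\lambda(\omega)}{\omega-z}
=-\frac{N_2}{z}+\frac{\lambda c+\lambda^2F(z,\lambda)}{z^2}.
\label{response}
\end{equation}
The OPE through dimension 4~\cite{Langmack} amounts to $F\approx c/\ln(-z/E_d')$. This expression already exhausts Eq.~\eqref{ImF}, just as the tail~\eqref{tail} exhausts Eq.~\eqref{area}. Consequently, everything that the truncated OPE omits from ${\rm Im}\,F$ integrates to zero over $\lambda$, even at frequencies where the expansion fails. In addition, Eq.~\eqref{KK} is a Kramers--Kronig relation in the scattering length. It determines ${\rm Re}\,F$ at one complex frequency from ${\rm Im}\,F$ at that same frequency.

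Equation~\eqref{area} extends to states out of equilibrium. Let $\Psi(t)=e^{-iHt}\Psi$ be any state of finite energy, such as the state after a quench, and let $C(t)$ be its contact. In the frame rotating at the single-atom resonance, a pulse of finite duration adds $f(t)A+f^*(t)A^\dagger$ to the Hamiltonian, where $f$ is any integrable function. An isolated atom acquires the amplitude $b(t)=-i\int_{-\infty}^tdt'f(t')$ in $|3\rangle$. We call the pulse off-resonant if $b$ has returned to zero at its end, and we assume this. To lowest order in $f$, the number of transferred atoms is $N_3(\lambda)=\|\chi_\lambda\|^2$, where
\begin{equation}
\chi_\lambda=\int dt\;\dot b(t)\,e^{iH_\lambda t}u(t),\qquad u(t)=A\Psi(t).
\end{equation}
By Eqs.~\eqref{P1} and \eqref{P2}, the time derivative of $e^{iH_\lambda t}u(t)$ in $\mathcal D^*$ is $-i\lambda e^{iH_\lambda t}Q^\dagger Qu(t)$. An integration by parts gives $\chi_\lambda=i\lambda X_\lambda[h]$, with $h(t)=b(t)Qu(t)$ and
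\begin{equation}
X_\lambda[h]=\int dt\;e^{iH_\lambda t}Q^\dagger h(t).
\end{equation}

Expand $h(t)=\sum_jh_j(t)\zeta_j$ in an orthonormal basis of $\mathcal K$. If the sum is finite, then $X_\lambda[h]=\sum_j\hat h_j(H_\lambda)Q^\dagger\zeta_j$ with $\hat h_j(\omega)=\int dt\,e^{i\omega t}h_j(t)$. Equation~\eqref{master} and Parseval's theorem give
\begin{equation}
\int d\lambda\,\|X_\lambda[h]\|^2=2\pi\int dt\,\|h(t)\|^2 .
\label{isometry}
\end{equation}
In general $h$ is continuous with compact support, so its partial sums converge in both $L^1$ and $L^2$. Their images converge to $X_\lambda[h]$ in $\mathcal D^*$ for each $\lambda$. By Eq.~\eqref{isometry}, they also form a Cauchy sequence in the norm on its left side. The two limits agree for almost every $\lambda$, so Eq.~\eqref{isometry} holds for $h$ itself. Inserting $\|Qu(t)\|^2=C(t)/4\pi m$, we find
\begin{equation}
\int_{-\infty}^{+\infty}\frac{d\lambda}{\lambda^2}\;N_3(\lambda)
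=\frac1{2m}\int dt\;|b(t)|^2\,C(t).
\label{pulse}
\end{equation}

The integrated signal is thus local in time. It samples $C(t)$ through a window $|b(t)|^2$ that is chosen by the experimenter. Unlike measurements on the tail or on a deep dimer line~\cite{Xie}, it needs no separation between the detuning, the pulse bandwidth and the many-body scales. A related result holds for the Ramsey signal $S_\lambda(t)=\langle u|e^{-iH_\lambda t}|u\rangle/N_2$ of a stationary state. Integrating Eq.~\eqref{area} against $1-\cos\omega t$ gives, at all times,
\begin{equation}
\int_{-\infty}^{+\infty}\frac{d\lambda}{\lambda^2}\,\big[1-{\rm Re}\,S_\lambda(t)\big]
=\frac{C\,|t|}{4mN_2}.
\end{equation}

A single (12)-dimer shows how Eq.~\eqref{area} is satisfied. Its contact is $C=4\pi mE_d$, and its rate is~\cite{Langmack}
\begin{align}
\frac{\Gamma_\lambda(\omega)}{\lambda^2}=\frac{\pi\Omega^2E_d}{\omega^2}
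\bigg[&E_d'\,\delta(\omega-E_d+E_d')
\nonumber\\
&+\frac{\theta(\omega-E_d)}{\ln^2\!\big((\omega-E_d)/E_d'\big)+\pi^2}\bigg].
\label{dimer}
\end{align}
For $\omega<E_d$ only the bound-bound term contributes, and it integrates to 1 because $E_d'\,d\lambda=dE_d'$. For $\omega>E_d$ only the bound-free term contributes, and it is a Lorentzian in $\lambda$ of unit area. The threshold leaves no trace in the integral.

We now return to the many-body system and hold $a_{2D}'$ fixed. The finite-frequency sum rules of Ref.~\cite{Langmack} have corrections from higher-dimension operators, for which only power-counting estimates are available. The corrections can be bounded if one uses a soft cutoff,
\begin{equation}
\Delta_\lambda=\frac1{\pi\Omega^2N_2}\int d\omega\;
\frac{\omega\,\Gamma_\lambda(\omega)}{1+\omega/\omega_0},\qquad\omega_0>0 .
\label{soft}
\end{equation}
Let $\Psi$ be an eigenstate with $C>0$, for example the ground state. The bottom $\omega_{\min}(\lambda)$ of the spectrum of $H_\lambda$ is nonincreasing in $\lambda$, and it is at most $-\lambda c/N_2$. Let $\Lambda$ be the supremum of the values of $\lambda$ for which $\omega_{\min}>-\omega_0$. We take $\lambda<\Lambda$. In contrast to the sharp cutoff of Ref.~\cite{Langmack}, Eq.~\eqref{soft} then includes the bound-bound line.

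From $\omega/(1+\omega/\omega_0)=\omega-\omega^2/(\omega+\omega_0)$ we get
\begin{equation}
\frac{N_2\Delta_\lambda}{c}=-\lambda-\frac{\lambda^2}{\ell(\lambda)-\lambda},
\quad
\ell(\lambda)\equiv\lambda+\frac{c}{F(-\omega_0,\lambda)}.
\label{ell}
\end{equation}
At $z=-\omega_0$ the resolvent is positive, so $F>0$. The Cauchy--Schwarz inequality gives
\begin{equation}
\partial_\lambda F=\|QRQ^\dagger\zeta\|^2\ge F^2/c .
\end{equation}
Hence $\ell$ is nonincreasing. Since $\ell(\lambda')>\lambda'$ for all $\lambda'<\Lambda$, it follows that $\ell(\lambda)\ge\Lambda$.

For an upper bound on $\ell$, let $\lambda\to-\infty$, which switches off the 1--3 interaction. In this limit $\Delta_\lambda=\omega_0-\omega_0^2\langle u|R|u\rangle/N_2$ increases to a finite value $\Delta_{\rm free}$. Solving Eq.~\eqref{ell} for $\ell$ gives $\ell=\lambda N_2\Delta_\lambda/(N_2\Delta_\lambda+\lambda c)$, which tends to $\bar\Lambda\equiv N_2\Delta_{\rm free}/c$. Thus $\Lambda\le\ell\le\bar\Lambda$, or
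\begin{equation}
\frac{\lambda^2}{\bar\Lambda-\lambda}\;\le\;
\frac{4\pi mN_2}{C}\big(\langle\omega\rangle-\Delta_\lambda\big)
\;\le\;\frac{\lambda^2}{\Lambda-\lambda}.
\label{bounds}
\end{equation}
These bounds contain no unknown constants and do not require $\omega_0$ to be large compared to the Fermi energy. The number $\Lambda$ is fixed by the lowest final-state energy, and $\bar\Lambda$ by the spectrum without 1--3 interactions. The truncated OPE replaces both by $\ln(\omega_0/E_d)$. For the dimer, Eq.~\eqref{dimer} gives $\Lambda=\bar\Lambda=\ln(1+\omega_0/E_d)$, so both bounds are attained.

Equation~\eqref{source} also limits the weight of any line or band. Let $\Pi$ project onto a bounded energy window of $H_\lambda$. Suppose that the window contains a fraction $Z$ of the rf weight, with centroid $\omega_f$. Let $C_f$ be the 1--3 contact of the state $\Pi u$ after normalization. Then $ZN_2\,\omega_f=-\lambda\langle Q\Pi u|Qu\rangle$ and $\|Q\Pi u\|^2=ZN_2C_f/4\pi m$. The Cauchy--Schwarz inequality gives
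\begin{equation}
Z\le\frac{\lambda^2\,C\,C_f}{16\pi^2m^2N_2\,\omega_f^2}.
\label{line}
\end{equation}
The bound-bound line in Eq.~\eqref{dimer}, which has $C_f=4\pi mE_d'$, saturates this bound.

To test Eq.~\eqref{area}, one must vary $a_{2D}'$ while keeping the initial state fixed. This is already the standard procedure in injection spectroscopy of polarons~\cite{Kohstall,Scazza}, where the 1--2 interaction is negligible. For that case, let $u=A\Psi$ with $\Psi$ an eigenstate of $T+U$, and again measure energies from its eigenvalue. All amplitudes $\xi_p$ of $u$ vanish. For any $\psi\in\mathcal D$, Eqs.~\eqref{decomp} and \eqref{form} then give
\begin{equation}
\langle\psi|H_\lambda|u\rangle=-\sum_p\langle\xi_p|\tau_pu\rangle .
\end{equation}
The 2--3 pairs drop out by antisymmetry. Hence $H_\lambda u=-Q^\dagger\zeta$, where $\zeta$ has the components $\sqrt{4\pi/m}\,\tau_pu$ and does not depend on $\lambda$. This vector lies in $\mathcal K$, because the range of $Q$ contains all smooth, compactly supported amplitudes with the proper antisymmetry. Its squared norm is $4\pi nN_2/m$, where $n=\int d^2R\,\langle n_1n_2\rangle/N_2$ is the mean density of $|1\rangle$ seen by an atom in $|2\rangle$. For the normalized spectrum $\mathcal A=\Gamma/\pi\Omega^2N_2$, Eq.~\eqref{master} gives
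\begin{equation}
\int_0^\infty\frac{dE_d'}{E_d'}\;\mathcal A(\omega)=\frac{4\pi n}{m\,\omega^2}.
\label{inj2D}
\end{equation}
By linearity, this holds at any temperature and impurity concentration.

The derivations carry over to 3D whenever Eqs.~\eqref{P1} and \eqref{P2} hold. There the logarithm in Eq.~\eqref{form} is replaced by $\sqrt{m(T_p+s)}-1/a_p$, and $\lambda=1/a'-1/a$. For a single impurity ($N_2=1$) of equal mass, the form is known to be closed and bounded below for all scattering lengths and all $N_1$~\cite{Moser}. Our relations are then exact in any trap, including a quasi-2D one. For $N_2\ge2$ the Efimov effect requires a three-body regularization, and the 3D relations are conditional on its preserving those two properties. As a check, the 3D tail~\cite{BKP}
\begin{equation}
\Gamma_\lambda(\omega)\longrightarrow
\frac{\Omega^2\lambda^2C}{4\pi\sqrt m\,\omega^{3/2}\,(a'^{-2}+m\omega)}
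\end{equation}
also exhausts Eq.~\eqref{area}.

For the 3D polaron, Eq.~\eqref{inj2D} becomes
\begin{equation}
\int_{-\infty}^{+\infty}d(1/a')\;\mathcal A(\omega)=\frac{4\pi n}{m\,\omega^2}.
\label{inj3D}
\end{equation}
At each frequency, the polaron branches and all continua together have exactly the same integral as the mean-field line $\delta(\omega-4\pi na'/m)$. Now let $\psi_P$ be a normalized polaron eigenstate with energy $\varepsilon$, contact $C_P$ and residue $Z=|\langle\psi_P|u\rangle|^2$. From $\varepsilon\langle\psi_P|u\rangle=-\langle Q\psi_P|\zeta\rangle$ we obtain, in both 2D and 3D,
\begin{equation}
Z\le\frac{n\,C_P}{m^2\varepsilon^2}.
\label{residue}
\end{equation}
For the uniform gas at unitarity, diagrammatic Monte Carlo gives $\varepsilon\approx-0.615\,E_F$ and $Z\approx0.76$~\cite{Vlietinck}. With $n=k_F^3/6\pi^2$ and the variational estimate $C_P\approx4.3\,k_F$~\cite{PDZ}, the right side of Eq.~\eqref{residue} is about $0.77$. Within the accuracy of this estimate, the bound is nearly saturated in a strongly interacting many-body state.

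In summary, the contact of a 2D Fermi gas fixes the rf rate at every frequency once the rate is integrated over the final-state coupling. The relation is exact for zero-range interactions in linear response, and it extends to time-dependent states and to polaron injection. It does not determine the line shape at a single scattering length, where we have instead obtained the bounds~\eqref{bounds} and \eqref{line}. These results allow approximate theories and measured spectra to be tested near the main peak, outside the reach of the high-frequency expansion.

\begin{thebibliography}{99}

\bibitem{Tan}
S.~Tan, Ann.\ Phys.\ (N.Y.) {\bf 323}, 2952 (2008); {\bf 323}, 2971 (2008); {\bf 323}, 2987 (2008).

\bibitem{WernerCastin}
F.~Werner and Y.~Castin, Phys.\ Rev.\ A {\bf 86}, 013626 (2012).

\bibitem{Punk}
M.~Punk and W.~Zwerger, Phys.\ Rev.\ Lett.\ {\bf 99}, 170404 (2007).

\bibitem{Baym}
G.~Baym, C.J.~Pethick, Z.~Yu, and M.W.~Zwierlein, Phys.\ Rev.\ Lett.\ {\bf 99}, 190407 (2007).

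\bibitem{Schneider}
W.~Schneider and M.~Randeria, Phys.\ Rev.\ A {\bf 81}, 021601 (2010).

\bibitem{BKP}
E.~Braaten, D.~Kang, and L.~Platter, Phys.\ Rev.\ Lett.\ {\bf 104}, 223004 (2010).

\bibitem{Langmack}
C.~Langmack, M.~Barth, W.~Zwerger, and E.~Braaten, Phys.\ Rev.\ Lett.\ {\bf 108}, 060402 (2012).

\bibitem{Emmons}
S.B.~Emmons, D.~Kang, and L.~Platter, arXiv:1604.07509.

\bibitem{WernerLeyronas}
F.~Werner and X.~Leyronas, arXiv:2211.09765; X.~Leyronas and F.~Werner, arXiv:2608.15324.

\bibitem{Maki}
J.~Maki et al., arXiv:2407.21106.

\bibitem{Xie}
K.G.S.~Xie et al., arXiv:2506.13707.

\bibitem{PengYu}
Z.~Peng and Z.~Yu, arXiv:2610.41770.

\bibitem{Liu}
W.E.~Liu, Z.-Y.~Shi, J.~Levinsen, and M.M.~Parish, Phys.\ Rev.\ Lett.\ {\bf 125}, 065301 (2020).

\bibitem{Birman}
M.Sh.~Birman and M.Z.~Solomyak, J.\ Sov.\ Math.\ {\bf 3}, 408 (1975).

\bibitem{SimonWolff}
B.~Simon and T.~Wolff, Commun.\ Pure Appl.\ Math.\ {\bf 39}, 75 (1986).

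\bibitem{Gesztesy}
F.~Gesztesy, K.A.~Makarov, and S.N.~Naboko, arXiv:math/9901112; F.~Gesztesy and K.A.~Makarov, arXiv:math/0203142.

\bibitem{CombesHislop}
J.M.~Combes and P.D.~Hislop, arXiv:2010.02679.

\bibitem{DFT}
G.F.~Dell'Antonio, R.~Figari, and A.~Teta, Ann.\ Inst.\ Henri Poincar\'e, Phys.\ Th\'eor.\ {\bf 60}, 253 (1994).

\bibitem{GH}
M.~Griesemer and M.~Hofacker, arXiv:2103.06834, Theorem~1.1 and Sec.~6.

\bibitem{Kato}
T.~Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chaps.~VI and VII.

\bibitem{Teschl}
G.~Teschl, {\it Mathematical Methods in Quantum Mechanics} (AMS, Providence, 2009), Sec.~3.4.

\bibitem{Kohstall}
C.~Kohstall et al., Nature (London) {\bf 485}, 615 (2012).

\bibitem{Scazza}
F.~Scazza et al., Phys.\ Rev.\ Lett.\ {\bf 118}, 083602 (2017).

\bibitem{Moser}
T.~Moser and R.~Seiringer, Commun.\ Math.\ Phys.\ {\bf 356}, 329 (2017).

\bibitem{Vlietinck}
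J.~Vlietinck, J.~Ryckebusch, and K.~Van Houcke, Phys.\ Rev.\ B {\bf 87}, 115133 (2013).

\bibitem{PDZ}
M.~Punk, P.T.~Dumitrescu, and W.~Zwerger, Phys.\ Rev.\ A {\bf 80}, 053605 (2009).

\end{thebibliography}

\end{document}
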